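\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[Two-spheres of large degree via potentials]{Holomorphic two-spheres
in Grassmannians via nilpotent potentials: on the degree conjecture of
Delisle, Hussin and Zakrzewski}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A holomorphic two-sphere of constant curvature and degree $r$ in the complex
Grassmannian $G(m,n)$ has curvature $4/r$. Delisle, Hussin and Zakrzewski
conjectured that $r\leq m(n-m)$, the value attained by the osculating planes of
the Veronese curve. We disprove this conjecture by constructing embedded
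holomorphic two-spheres of constant curvature of degree $10$ in $G(3,6)$, of
degree $11$ in $G(2,7)$ and of degree $14$ in $G(2,8)$. They come from nilpotent
normalized potentials with monomial entries, for which the Iwasawa
decomposition turns constancy of the curvature into one polynomial identity.
We solve this identity by means of orthogonal complex structures on $\R^6$ and
of lightlike vectors in $\R^{1,3}$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the curvatures that a holomorphic two-sphere of
constant curvature in a complex Grassmannian can have. Our aim is to show that
the value expected to be the smallest one is not the smallest in general.

Let $G(m,n)$ be the Grassmannian of $m$-planes in $\C^n$. We give it the metric
induced by the Pl\"ucker embedding from the Fubini--Study metric of holomorphic
sectional curvature $4$. A holomorphic immersion $f:S^2\to G(m,n)$ of degree
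$r$ has area $\pi r$. So if its Gauss curvature is constant, it equals $4/r$.

For $m=1$, Calabi's rigidity theorem \cite{Ca} says that $f$ is a Veronese
curve, and hence $r\leq n-1$. All minimal two-spheres of constant curvature in
projective spaces were then classified in \cite{BO} and \cite{BJRW}. For
$m\geq2$ rigidity fails, as Chi and Zheng showed \cite{CZ}. Li and Yu \cite{LY}
settled the case of $G(2,4)$, where the degrees are $1,2,3,4$. In $G(2,5)$,
Jiao and Peng \cite{JP} gave a classification under a non-singularity
assumption, and Chi, Xie and Xu \cite{CXX} found families of non-homogeneous
examples of degree $6$. The holomorphic case also governs more general minimal
two-spheres: Pacheco and Rehman \cite{PR} reduce those of constant curvature in
$U(n)$ to holomorphic ones in Grassmannians. For recent work on hyperquadrics
and quaternionic projective spaces, see \cite{JJ}.

The osculating $m$-planes of the Veronese curve in $\C P^{n-1}$ form a sphere
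of constant curvature and degree $m(n-m)$. In 2013, Delisle, Hussin and
Zakrzewski \cite{DHZ} conjectured that this example is extremal:

\medskip
\noindent\emph{A holomorphic two-sphere of constant curvature in $G(m,n)$ has
degree at most $m(n-m)$.}
\medskip

\noindent This is true for projective spaces, for $G(2,4)$, and for all
homogeneous spheres. To our knowledge no sphere of larger degree was known.

We look for such spheres through their normalized potentials \cite{DPW}. Let
$D$ be a set of $n$ non-negative integers, let $D_0$ consist of its $m$
smallest elements, and put $D_1=D\setminus D_0$. A \emph{monomial potential
with exponent set $D$} is a potential
\begin{equation}\label{eq-pot}
\eta=\lambda^{-1}\begin{pmatrix}0&0\\ Z'(z)&0\end{pmatrix}dz,\qquad
Z(z)=\big(c_{ij}z^{i-j}\big)_{i\in D_1,\ j\in D_0},
\end{equation}
with constants $c_{ij}\in\C$.

\begin{theorem}\label{th-main}
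For each row of the following table there is a monomial potential with
exponent set $D$ whose harmonic map is a holomorphic embedding
$f:S^2\to G(m,n)$ of degree $r$ and constant curvature $K$.
\[
\begin{array}{c|c|c|c|c}
G(m,n)& m(n-m)& r& K& D\\ \hline
G(3,6)& 9& 10& 2/5& \{0,1,2,3,4,6\}\\
G(2,7)& 10& 11& 4/11& \{0,1,2,3,4,5,7\}\\
G(2,8)& 12& 14& 2/7& \{0,2,3,4,5,6,7,9\}
\end{array}
\]
\end{theorem}

\begin{corollary}\label{cor-main}
The conjecture above is false for $G(3,6)$, $G(2,7)$, $G(5,7)$, $G(2,8)$ and
$G(6,8)$. It remains false if the bound is replaced by $m(n-m)+1$. None of the
spheres in Theorem \ref{th-main} is homogeneous.
\end{corollary}

Our set-up resembles Wang's treatment of Euclidean minimal surfaces as
Willmore surfaces \cite{Wang}, which builds on \cite{BG} and \cite{DPW}. Wang
writes the potential in strictly block triangular form, so that it integrates
to a Laurent polynomial in $\lambda$. The Iwasawa decomposition then becomes a
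finite system of matrix equations controlled by a single matrix $d$, and the
geometry is read off from its solution. We work in the opposite
direction: we prescribe $\det d$ and solve for the potential.

For the potentials \eqref{eq-pot} the decomposition is elementary. The
resulting determinant criterion is the one used in \cite{DHZ}, and monomial
curves already appear in \cite{DHZ} and \cite{CXX}. The new step is to solve
the determinant equation for the exponent sets in the table, whose gaps raise
the degree above $m(n-m)$. For $m=3$ we take the plane $f(1)$ to be isotropic.
The equation is then linear in the squared entries of an orthogonal complex
structure on $\R^6$. For $m=2$ the Hermitian matrix $d$ corresponds to a
polynomial curve in $\R^{1,3}$ with constant lightlike coefficients. Fixing the
directions of the first and the last of them leaves a problem about vectors in
the Euclidean plane.

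We do not determine the true maximal degree in these Grassmannians, and we do
not decide the conjecture for $G(2,5)$ or $G(2,6)$. A second conjecture in
\cite{DHZ}, that every degree between $1$ and $m(n-m)$ occurs, is not affected
by our results.

Section 2 derives the determinant equation from the potential. Section 3
rewrites it for $m=2$ and $m=3$, states three technical lemmas, and deduces
Theorem \ref{th-main} and Corollary \ref{cor-main}. Section 4 proves the
lemmas.

\section{Potentials of holomorphic two-spheres of constant curvature}

In this section we reduce the construction to a polynomial identity in one
variable. The material is standard, and we include the short proofs.

\subsection{The Iwasawa decomposition}

\begin{lemma}\label{lem-iwa}
Let $Z(z)$ be an $(n-m)\times m$ matrix of polynomials with $Z(0)=0$, and put
$d=I_m+Z^*Z$. The harmonic map $f:\C\to G(m,n)$ with normalized potential
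\[
\eta=\lambda^{-1}\begin{pmatrix}0&0\\ Z'&0\end{pmatrix}dz
\]
sends $z$ to the graph of $Z(z)$. If
\begin{equation}\label{eq-det}
\det d=(1+|z|^2)^r
\end{equation}
for an integer $r\geq1$, then $f$ extends to a holomorphic embedding of $S^2$
of degree $r$ and constant curvature $4/r$.
\end{lemma}

\begin{proof}
The solution of $H^{-1}\,\mathrm{d}H=\eta$ with $H|_{z=0}=I_n$ is
\[
H=\begin{pmatrix}I&0\\ \lambda^{-1}Z&I\end{pmatrix}.
\]
Put $\tilde d=I_{n-m}+ZZ^*$ and
\[
F=\begin{pmatrix}d^{-1/2}&-\lambda Z^*\tilde d^{-1/2}\\
\lambda^{-1}Zd^{-1/2}&\tilde d^{-1/2}\end{pmatrix},\qquad
F_+=\begin{pmatrix}d^{1/2}&\lambda d^{-1/2}Z^*\\ 0&\tilde d^{-1/2}\end{pmatrix}.
\]
For $|\lambda|=1$, multiplication gives $F^*F=I_n$ and $F^*H=F_+$. Thus
$H=FF_+$ is the Iwasawa decomposition. The plane $f(z)$ is spanned by the first
$m$ columns of $F|_{\lambda=1}$, so it is the graph of $Z(z)$.

Let $v(z)=\sum v_kz^k\in\Lambda^m\C^n$ be the exterior product of the first $m$
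columns of $H|_{\lambda=1}$. Then $\|v\|^2=\det d$. Comparing the coefficients
of $z^k\bar z^l$ in \eqref{eq-det}, we get
$\langle v_k,v_l\rangle=\binom rk\delta_{kl}$. Hence the Pl\"ucker image of $f$
is a Veronese curve of degree $r$. It extends to an embedding of $S^2$, with
metric $r(1+|z|^2)^{-2}|dz|^2$ and curvature $4/r$. The extension takes values
in $G(m,n)$, since $G(m,n)$ is closed in the projective space.
\end{proof}

\subsection{Monomial potentials}

From now on the coordinates of $\C^n$ are indexed by the elements of $D$ in
increasing order. For $S\subset D$ we write $\Sigma S$ for the sum of its
elements. Let $U$ be a complex $n\times m$ matrix with rows $u_j$, $j\in D$,
and let $U_S$ be its submatrix with rows in $S$. We define
\begin{equation}\label{eq-T}
T_U(x)=\det\Big(\sum_{j\in D}x^ju_j^*u_j\Big)
=\sum_{S\subset D,\ |S|=m}|\det U_S|^2\,x^{\Sigma S}.
\end{equation}
The second equality is the Cauchy--Binet formula.

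\begin{lemma}\label{lem-mon}
Suppose that, for some $\kappa>0$ and some integer $r\geq1$,
\begin{equation}\label{eq-main}
T_U(x)=\kappa\,x^{\Sigma D_0}(1+x)^r.
\end{equation}
Then $U_{D_0}$ is invertible, and the monomial potential with
$(c_{ij})=U_{D_1}U_{D_0}^{-1}$ satisfies \eqref{eq-det}.
\end{lemma}

\begin{proof}
The only $m$-element subset of $D$ with sum $\Sigma D_0$ is $D_0$. So
$|\det U_{D_0}|^2=\kappa$. For $z\neq0$ we have
\[
\begin{pmatrix}I\\ Z(z)\end{pmatrix}
=\operatorname{diag}(z^j)_{j\in D}\;U\,U_{D_0}^{-1}\;
\operatorname{diag}(z^{-j})_{j\in D_0}.
\]
Therefore $\det d=\kappa^{-1}|z|^{-2\Sigma D_0}\,T_U(|z|^2)=(1+|z|^2)^r$.
\end{proof}

\section{Two-spheres of degree greater than $m(n-m)$}

It remains to solve \eqref{eq-main}. In Section 3.1 we give two ways of
producing matrices $U$ for which $T_U$ is easy to compute. The solutions are
stated in Section 3.2, and the computations are postponed to Section 4.

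\subsection{Preliminary}

The Hermitian $2\times2$ matrices with the quadratic form $-\det$ form a copy
of $\R^{1,3}$. The matrices $u^*u$, with $u\in\C^2$ a row, make up its closed
forward light cone. For a polynomial $q=\sum q_jx^j$ we write
$\bar q=\sum\bar q_jx^j$.

\begin{lemma}\label{lem-light}
Let $p=\sum_{j\in D}p_jx^j$, $\tilde p=\sum_{j\in D}\tilde p_jx^j$ and
$q=\sum_{j\in D}q_jx^j$ satisfy
\begin{equation}\label{eq-light}
p_j\geq0,\qquad \tilde p_j\geq0,\qquad |q_j|^2=p_j\tilde p_j\qquad(j\in D).
\end{equation}
Then $p\tilde p-q\bar q=T_U$ for some $n\times2$ matrix $U$.
\end{lemma}

\begin{proof}
The matrix
$\left(\begin{smallmatrix}p_j&q_j\\ \bar q_j&\tilde p_j\end{smallmatrix}\right)$
is positive semi-definite of rank at most one. Hence it equals $u_j^*u_j$ for
some row $u_j$. Now apply \eqref{eq-T}.
\end{proof}

The coefficients of $q\bar q$ depend only on the real numbers
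\begin{equation}\label{eq-gram}
\Gamma_{jk}=2\operatorname{Re}(q_j\bar q_k).
\end{equation}
A real symmetric matrix $\Gamma$ has the form \eqref{eq-gram} if and only if it
is positive semi-definite of rank at most two, because $\Gamma/2$ is then the
Gram matrix of vectors in $\R^2=\C$.

\begin{lemma}\label{lem-J}
Let $|D|=6$, and let $J=(J_{ij})_{i,j\in D}$ be a real matrix with $J^t=-J$ and
$J^2=-I$. For a three-element subset $S\subset D$ put
\[
\sigma(S)=\sum_{i,j\in S,\ i<j}J_{ij}^2 .
\]
Then $\sigma(S)=\sigma(D\setminus S)$. Moreover, there is a $6\times3$ matrix
$U$ with
\begin{equation}\label{eq-TJ}
T_U(x)=\frac18\sum_{|S|=3}\big(1-\sigma(S)\big)x^{\Sigma S},\qquad T_U(1)=1.
\end{equation}
\end{lemma}

\begin{proof}
The rows of $J$ are unit vectors, so
$2\sigma(S)=3-\sum_{i\in S,\,j\notin S}J_{ij}^2$. The right side is the same
for $S$ and for $D\setminus S$.

The matrix $\Pi=\frac12(I+\sqrt{-1}\,J)$ is a Hermitian projection of trace
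$3$. So $\Pi=UU^*$ with $U^*U=I_3$, and $T_U(1)=1$. The number $|\det U_S|^2$
is the principal minor of $\Pi$ belonging to $S$. Since $J$ is skew-symmetric,
this minor is $\frac18(1-\sigma(S))$.
\end{proof}

\subsection{Technical lemmas}

\begin{lemma}\label{lem-36}
For $D=\{0,1,2,3,4,6\}$ there is a matrix $J$ as in Lemma \ref{lem-J} for which
the polynomial \eqref{eq-TJ} equals $2^{-10}x^3(1+x)^{10}$.
\end{lemma}

\begin{lemma}\label{lem-28}
For $D=\{0,2,3,4,5,6,7,9\}$ there are polynomials $p,\tilde p,q$ as in Lemma
\ref{lem-light} and a number $w>0$ with
$p\tilde p-q\bar q=w\,x^2(1+x)^{14}$.
\end{lemma}

\begin{lemma}\label{lem-27}
For $D=\{0,1,2,3,4,5,7\}$ there are polynomials $p,\tilde p,q$ as in Lemma
\ref{lem-light} and a number $w>0$ with
$p\tilde p-q\bar q=w\,x(1+x)^{11}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th-main}]
Lemmas \ref{lem-J} and \ref{lem-36} solve \eqref{eq-main} for the first row of
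the table, where $\Sigma D_0=3$. Lemmas \ref{lem-light} and \ref{lem-27} solve
it for the second row, where $\Sigma D_0=1$. Lemmas \ref{lem-light} and
\ref{lem-28} solve it for the third row, where $\Sigma D_0=2$. The theorem now
follows from Lemmas \ref{lem-mon} and \ref{lem-iwa}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-main}]
Passing to annihilators is a holomorphic isometry from $G(m,n)$ onto
$G(n-m,n)$. So the first two assertions follow from the table.

Suppose that a holomorphic sphere $f$ of degree $r$ is homogeneous, that is,
equivariant for a unitary representation of $SU(2)$ on $\C^n$. Then
$\Lambda^mf$ is a homogeneous line bundle of degree $-r$, so $\pm r$ is a
weight of $\Lambda^m\C^n$. Let $n_i$ be the dimensions of the irreducible
summands of $\C^n$. Each weight of $\Lambda^m\C^n$ has absolute value at most
$\sum m_i(n_i-m_i)$, for some integers $0\leq m_i\leq n_i$ with $\sum m_i=m$.
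This sum is at most $m(n-m)$. Hence $r\leq m(n-m)$.
\end{proof}

\begin{remark}\

1. Since $(1+x)^r$ has no vanishing coefficient, the sums of the $m$-element
subsets of $D$ must fill an interval of integers. Its length is $r$. If $D$
itself is an interval, then $r=m(n-m)$. Gaps in $D$ are therefore necessary for
our construction.

2. The following count is only heuristic and is not used in the proofs. Modulo
diagonal unitary matrices, the column space of $U$ depends on
$2m(n-m)-(n-1)$ real parameters, while \eqref{eq-main} imposes $r$ real
equations. The number of parameters exceeds $m(n-m)$ by $(m-1)(n-m-1)$. This
suggests that larger Grassmannians contain spheres with a larger excess. The
count ignores positivity, and by \cite{LY} the value $5$ that it gives for
$G(2,4)$ is not attained.
\end{remark}

\section{Solutions of the determinant equation}

We now prove the three lemmas. The first proof uses the intermediate value
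theorem, the second a connectedness argument, and the third Brouwer's fixed
point theorem. Terminating decimals are exact unless an error is indicated.

\subsection{Degree $10$ in $G(3,6)$}

\begin{proof}[Proof of Lemma \ref{lem-36}]
Let $e_0,e_1,e_2,e_3,e_4,e_6$ be the standard basis of $\R^6$. For
$y\in[10,28]$ define $\alpha,\beta\in[0,\pi/2]$ by $\sin^2\alpha=10/y$ and
$\sin^2\beta=1/y$, and put
\begin{align*}
\epsilon_0&=\cos\alpha\,e_0+\sin\alpha\,e_2,&
\epsilon_2&=-\sin\alpha\,e_0+\cos\alpha\,e_2,\\
\epsilon_1&=\cos\beta\,e_1+\sin\beta\,e_3,&
\epsilon_3&=-\sin\beta\,e_1+\cos\beta\,e_3.
\end{align*}
Write $u\wedge v=uv^t-vu^t$. On the span of the orthonormal vectors
$\epsilon_2,\epsilon_3,e_4,e_6$, the matrices
\begin{gather*}
E_1=\epsilon_2\wedge\epsilon_3+e_4\wedge e_6,\qquad
E_2=\epsilon_2\wedge e_4-\epsilon_3\wedge e_6,\\
E_3=\epsilon_2\wedge e_6+\epsilon_3\wedge e_4
\end{gather*}
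are the usual three anticommuting complex structures. Since
$(128-y)+(y-2)+2=128$, the skew-symmetric matrix
\[
J=\epsilon_0\wedge\epsilon_1+
\frac{\sqrt{128-y}\,E_1+\sqrt{y-2}\,E_2+\sqrt2\,E_3}{\sqrt{128}}
\]
satisfies $J^2=-I$. Put $k_{ij}=128J_{ij}^2$. We read off $k_{02}=k_{13}=0$,
$k_{46}=128-y$, and
\begin{align*}
k_{04}&=\frac{10(y-2)}{y},& k_{06}&=\frac{20}{y},\\
k_{14}&=\frac2y,& k_{16}&=\frac{y-2}{y},\\
k_{24}&=\frac{(y-2)(y-10)}{y},& k_{26}&=\frac{2(y-10)}{y},\\
k_{34}&=\frac{2(y-1)}{y},& k_{36}&=\frac{(y-2)(y-1)}{y}.
\end{align*}
The only other entry that we need is
\[
k_{23}=\frac1{y^2}\Big(\sqrt{1280}+\sqrt{(128-y)(y-10)(y-1)}\Big)^2 .
\]

We claim that $y$ can be chosen so that
\begin{equation}\label{eq-y}
y^2k_{23}=83y^2+18y.
\end{equation}
At $y=10$ the left side is $1280$ and the right side is $8480$. At $y=28$ the
left side is $49880+2\sqrt{62208000}$ and the right side is
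$65576=49880+2\cdot7848$. As $7848^2=61591104$, the left side is now the larger
one. So \eqref{eq-y} has a solution $y\in(10,28)$, which we fix. Since
$k_{26}+k_{36}=y-1-18/y$, it satisfies
\[
k_{23}+k_{26}+k_{36}=82+y.
\]

Put $N(S)=128(1-\sigma(S))$, and write $ijl$ for $\{i,j,l\}$. By
\eqref{eq-TJ},
\[
2^{10}T_U(x)=\sum_{s=3}^{13}t_sx^s,\qquad t_s=\sum_{\Sigma S=s}N(S).
\]
The elements of $D$ add up to $16$ and $N(S)=N(D\setminus S)$. Hence
$t_s=t_{16-s}$. From the values of the $k_{ij}$ we obtain
\begin{align*}
t_3&=N(012)=N(346)=1,\\
t_4&=N(013)=N(246)=10,\\
t_5&=N(014)+N(023)=N(236)+N(146)=(46-y)+(y-1)=45,\\
t_6&=N(024)+N(123)=N(024)+N(046)=(130-y)+(y-10)=120,\\
t_8&=N(026)+N(134)=126+126=252.
\end{align*}
Finally $\sum t_s=1024$, because $T_U(1)=1$. This gives $t_7=210$. Thus
$t_s=\binom{10}{s-3}$ for all $s$.
\end{proof}

\subsection{Degree $14$ in $G(2,8)$}

\begin{proof}[Proof of Lemma \ref{lem-28}]
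The set $D$ is invariant under $j\mapsto9-j$. We look for a solution with the
same symmetry:
\begin{align*}
p&=x^2+14x^3+91x^4+cx^5+bx^6+ax^7+wx^9,\\
\tilde p&=w+ax^2+bx^3+cx^4+91x^5+14x^6+x^7,\\
q&=q_2(x^2+x^7)+q_3(x^3+x^6)+q_4(x^4+x^5).
\end{align*}
Let $\mathcal E$ be the set of $(a,b,c,w)\in\R^4$ with
\begin{gather}
a-b+c+w=78,\label{eq-E1}\\
(a-1)^2+(b-14)^2+(c-91)^2+w^2=3432\,w.\label{eq-E2}
\end{gather}
On $\mathcal E$ we define a symmetric matrix
$\Gamma=(\Gamma_{jk})_{j,k\in\{2,3,4\}}$ by
\begin{gather*}
\Gamma_{22}=2a,\qquad\Gamma_{33}=28b,\qquad\Gamma_{44}=182c,\\
\Gamma_{23}=14a+b+w(c-364),\qquad\Gamma_{24}=91a+c+w(b-1001),\\
\Gamma_{34}=1288+b(a+c)-3003w-\Gamma_{23}.
\end{gather*}

We first show that $\Gamma$ is positive semi-definite and singular at some
point of $\mathcal E$ with $w>0$. The set $\mathcal E$ is the intersection of a
round three-sphere with a hyperplane. It contains the points
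\begin{gather*}
P_0=(1,14,91,0),\qquad P_1=(46,\ 134.3+w_1,\ 166.3,\ w_1),\\
P_2=(-1715,14,91,1716),
\end{gather*}
where $w_1$ is the root of $w^2-1595.7\,w+11083.59$ that lies between
$6.976411$ and $6.976413$. So $\mathcal E$ is a two-sphere, and
$\mathcal E\setminus\{P_0\}$ is path connected. By \eqref{eq-E2}, we have $w>0$
on $\mathcal E\setminus\{P_0\}$.

At $P_1$, with an error of less than $0.01$ in each entry and with
$\Gamma_{22}$ exact,
\[
\Gamma\approx\begin{pmatrix}
92&-593.96&-1645.49\\ -593.96&3955.74&10924.78\\ -1645.49&10924.78&30266.60
\end{pmatrix}.
\]
The Schur complement of $\Gamma_{22}$ therefore differs from
$\left(\begin{smallmatrix}121&301\\301&836\end{smallmatrix}\right)$ by less
than $1$ in each entry. As $120\cdot835>302^2$, the matrix $\Gamma$ is positive
definite at $P_1$. At $P_2$ it is not, since $\Gamma_{22}<0$ there. Follow a
path from $P_1$ to $P_2$ in $\mathcal E\setminus\{P_0\}$, and stop at the first
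point where $\Gamma$ is not positive definite. This point has the required
properties.

At this point $a,b,c\geq0$, and there are $q_2,q_3,q_4\in\C$ satisfying
\eqref{eq-gram}. The diagonal entries of $\Gamma$ give \eqref{eq-light}. The
coefficients of $x^j$ and $x^{18-j}$ in $p\tilde p-q\bar q$ are equal. They
vanish for $j=0,1$, and for $j=2,3,4$ they are $w$, $14w$, $91w$. For
$j=5,6,8,9$ they are
\begin{align*}
x^5:&\quad cw+14a+b-\Gamma_{23}=364w,\\
x^6:&\quad bw+91a+c-\Gamma_{24}=1001w,\\
x^8:&\quad 1288+b(a+c)-\Gamma_{23}-\Gamma_{34}=3003w,\\
x^9:&\quad w^2+(a-1)^2+(b-14)^2+(c-91)^2=3432w.
\end{align*}
In each of these cases the coefficient is $w\binom{14}{j-2}$. Hence
\[
p\tilde p-q\bar q-wx^2(1+x)^{14}=\delta\,(x^7+x^{11})
\]
for some $\delta\in\R$. Now $q(-1)=0$, and $p(-1)=0$ by \eqref{eq-E1}. Putting
$x=-1$ shows that $\delta=0$.
\end{proof}

\subsection{Degree $11$ in $G(2,7)$}

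\begin{proof}[Proof of Lemma \ref{lem-27}]
For $a,b,w>0$ consider
\begin{align*}
p&=x+11x^2+ax^3+3.3\,wx^5+wx^7,\\
\tilde p&=w+bx+128.7\,x^2+55x^3+11x^4+x^5,\\
q&=q_1x+q_2x^2+q_3x^3+q_5x^5.
\end{align*}
Define a symmetric matrix $\Gamma=(\Gamma_{jk})_{j,k\in\{1,2,3,5\}}$ by
\[
\Gamma_{11}=2b,\qquad\Gamma_{22}=2831.4,\qquad\Gamma_{33}=110a,\qquad
\Gamma_{55}=6.6\,w
\]
and
\begin{align*}
\Gamma_{12}&=128.7+11b+w(a-55),&
\Gamma_{13}&=55+ab-165w,\\
\Gamma_{23}&=616+128.7\,a+3.3\,w^2-330w,&
\Gamma_{15}&=122+3.3\,w(b-140),\\
\Gamma_{25}&=11+11a+w^2-37.29\,w,&
\Gamma_{35}&=a+w(b-148.5).
\end{align*}
Suppose that the $q_j$ satisfy \eqref{eq-gram}. The diagonal entries then give
\eqref{eq-light}. They also show that $p\tilde p-q\bar q$ and $wx(1+x)^{11}$
have the same coefficients of $x,x^2,x^9,x^{10},x^{11},x^{12}$. The formulas
for $\Gamma_{12}$, $\Gamma_{13}$, $\Gamma_{23}$, $\Gamma_{15}$, $\Gamma_{25}$,
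$\Gamma_{35}$ say, in this order, that the coefficients of $x^3,\ldots,x^8$
agree. So it suffices to find $a,b,w>0$ for which $\Gamma$ is positive
semi-definite of rank two.

Let $\|\cdot\|$ be the maximum norm on $\R^3$. We work on the cube
\[
(a,b,w)=(23.345,\ 138.025,\ 24.24)+h,\qquad\|h\|\leq0.01.
\]
At its centre,
\[
\Gamma=\begin{pmatrix}
276.05&879.6578&-722.406375&-35.9842\\
879.6578&2831.4&-2439.69242&-48.537\\
-722.406375&-2439.69242&2567.95&-230.569\\
-35.9842&-48.537&-230.569&159.984
\end{pmatrix}.
\]
On the cube, the entries $\Gamma_{12}$, $\Gamma_{23}$, $\Gamma_{15}$,
$\Gamma_{25}$, $\Gamma_{35}$, $\Gamma_{55}$ differ from these values by at most
\begin{equation}\label{eq-var}
0.67,\quad 3,\quad 0.87,\quad 0.23,\quad 0.36,\quad 0.07,
\end{equation}
respectively. Let $e_1,e_2,e_3,e_5$ be the standard basis of $\R^4$. In the
basis
\[
e_2,\quad e_5,\quad e_1-0.31\,e_2+0.13\,e_5,\quad e_3+0.89\,e_2+1.71\,e_5,
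\]
the bilinear form $\Gamma$ has a matrix
$\left(\begin{smallmatrix}P&R\\R^t&Q\end{smallmatrix}\right)$ with $2\times2$
blocks. We show that $P$ is positive definite on the cube, and that
$Q-R^tP^{-1}R$ vanishes at some point of the cube.

We have $\Gamma_{55}\geq159.9$, $|\Gamma_{25}|\leq49$ and
$331.4\cdot9.9>49^2$. Hence $P\geq\operatorname{diag}(2500,150)$. At the
centre,
\[
R=\begin{pmatrix}-4.38601&-2.74469\\-0.13981&-0.19429\end{pmatrix}.
\]
By \eqref{eq-var}, on the whole cube the entries of the first row of $R$ have
absolute value at most $7$, and those of the second row at most $1.2$. So the
diagonal entries of the positive semi-definite matrix $R^tP^{-1}R$, and hence
all its entries, have absolute value at most
\begin{equation}\label{eq-R}
\frac{7^2}{2500}+\frac{1.2^2}{150}<0.03.
\end{equation}

The entries of $Q$ are quadratic polynomials in $h=(h_1,h_2,h_3)$. With
coefficients rounded to three decimals, their parts of degree at most one are
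\begin{align*}
Q_{11}:&\quad \phantom{-}0.020-15.915\,h_1+15.978\,h_2+17.141\,h_3,\\
Q_{12}:&\quad -0.218+115.273\,h_1+173.073\,h_2-156.145\,h_3,\\
Q_{22}:&\quad -0.424+375.988\,h_1+82.901\,h_2-285.094\,h_3.
\end{align*}
Their parts of degree two have absolute value at most $13\|h\|^2$. Let
$\Phi(h)\in\R^3$ be the column formed by the entries $(1,1)$, $(1,2)$, $(2,2)$
of $Q-R^tP^{-1}R$. These expansions and \eqref{eq-R} give
\[
\Phi(h)=s+Lh+\rho(h),\qquad\|\rho(h)\|\leq0.05,
\]
where $\rho$ is continuous and
\[
s=\begin{pmatrix}0.02\\-0.22\\-0.42\end{pmatrix},\qquad
L=\begin{pmatrix}-16&16&17\\115&173&-156\\376&83&-285\end{pmatrix}.
\]
The inverse of $L$ is
\[
L^{-1}=\frac1{775935}\begin{pmatrix}
36357&-5971&5437\\25881&1832&541\\55503&-7344&4608\end{pmatrix}.
\]
Its operator norm is less than $0.09$, and $\|L^{-1}s\|<0.002$. Therefore
\[
\|L^{-1}(s+\rho(h))\|<0.002+0.09\cdot0.05<0.01 .
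\]
So $h\mapsto-L^{-1}(s+\rho(h))$ maps the cube continuously into itself. By
Brouwer's theorem it has a fixed point, and there $\Phi(h)=0$. At this point
$\Gamma$ is positive semi-definite of rank two.
\end{proof}

\end{document}
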